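\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Minv}{\mathcal M_{\rm inv}}
\newcommand{\vep}{\varepsilon}

\title[A short proof of the entropy criterion]{A short proof of the entropy criterion for physical measures of partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hua, Yang and Yang, and independently Crovisier, Yang and Zhang, proved that for a $C^1$ partially hyperbolic diffeomorphism, all limits of the empirical measures of Lebesgue almost every point satisfy Pesin's formula along the unstable foliation. We give a short proof, directly from the definition of partial entropy.

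From the conditional probabilities of a measure that violates the formula, we build a continuous function that has positive integral for this measure, while the exponentials of its ergodic sums stay bounded in $L^1$ of the volume. The theorem follows at once, and so does a large deviation bound.
\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ diffeomorphism $f$ of a closed Riemannian manifold $M$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^{cs}\oplus E^u$ such that, for some $k\ge1$ and all unit vectors $v\in E^{cs}_x$, $w\in E^u_x$, $x\in M$,
$$
\|Tf^k w\|\ge 2\max\{1,\|Tf^k v\|\}.
$$
This covers the usual splittings $E^s\oplus E^c\oplus E^u$, with $E^{cs}=E^s\oplus E^c$. The bundle $E^u$, of dimension $l\ge1$, is tangent to the \emph{unstable foliation} $\cF^u$; see \cite{HPS}.

Let $\Minv$ be the set of $f$-invariant probabilities. Each $\mu\in\Minv$ has a \emph{partial entropy} $h_\mu(f,\cF^u)$, whose definition is recalled in Section~\ref{ss.entropy}. Put
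$$
\Delta(\mu)=\int\log\big|\det (Tf|_{E^u})\big|\,d\mu-h_\mu(f,\cF^u),
\qquad
\G^u(f)=\{\mu\in\Minv:\Delta(\mu)\le0\}.
$$

The \emph{empirical measures} of a point $x$ are $\mu_{x,n}=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$. A measure is \emph{physical} if it is the weak$^*$ limit of $\mu_{x,n}$ for a set of points $x$ of positive volume. For $C^{1+\alpha}$ diffeomorphisms, physical measures are found among the Gibbs $u$-states of Pesin and Sinai \cite{PS}; see \cite[Chapter 11]{BDV}. That theory depends on distortion bounds, which fail in the $C^1$ category. Its $C^1$ substitute is the following theorem of Hua, Yang and Yang \cite[Theorem A]{HYY}. It was obtained independently, and also for attracting sets, by Crovisier, Yang and Zhang \cite[Theorem C]{CYZ}. By a \emph{transverse disk} we mean a compact embedded $C^1$ disk of dimension $l$ that is transverse to $E^{cs}$.

\begin{main}\label{main.criterion}
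For every $C^1$ partially hyperbolic diffeomorphism $f$ there is a Borel set $\Gamma\subset M$ of full volume such that, for each $x\in\Gamma$, all accumulation points of $(\mu_{x,n})_n$ lie in $\G^u(f)$. Moreover, $\Gamma$ has full Lebesgue measure in every transverse disk.
\end{main}

\begin{remark}
By \cite{WWZ}, $\Delta\ge0$ on $\Minv$, so the measures in $\G^u(f)$ satisfy Pesin's formula $\Delta(\mu)=0$. We do not use this fact.
\end{remark}

An analogue of Theorem~\ref{main.criterion} for the full entropy had been proved by Catsigeras, Cerminara and Enrich \cite{CCE}. The proofs in \cite{HYY} and \cite{CYZ} both approximate the partial entropy by means of finite partitions, and estimate conditional entropies block by block, as in Misiurewicz's proof of the variational principle \cite{M}. Iterated disks do not lie in unstable leaves, so one has to control how they meet the boundaries of these partitions. The proof in \cite{HYY} also relies on the approximation and upper semi-continuity results of \cite{Y}.

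We argue in the opposite direction: we start from a measure outside $\G^u(f)$ and write down a function that tells it apart from typical orbits. Let $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$. Call a continuous function $\varphi:M\to\mathbb R$ a \emph{test function} if
\begin{equation}\label{eq.test}
\sup_{n\ge1}\int_Y e^{S_n\varphi}\,d\vol_Y<\infty
\end{equation}
for $Y=M$ and for every transverse disk $Y$. Here $\vol_Y$ is the Riemannian volume of $Y$.

\begin{main}\label{main.test}
For every $\mu\in\Minv$ and every real $t<\Delta(\mu)$, there is a test function $\varphi$ with $\int\varphi\,d\mu>t$.
\end{main}

Theorem~\ref{main.criterion} follows from the case $t=0$ in a few lines. The proof of Theorem~\ref{main.test} needs no approximation of the entropy by finite partitions, no boundary estimates, no semi-continuity or concavity of entropy, no ergodic theorem and no distortion estimate. The only fact about entropy that it uses, beyond the definition, is the chain rule. The only facts from smooth dynamics are the existence of an adapted metric and the unstable manifold theorem.

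We also recover exponential estimates of the kind proved in \cite[Sections 4 and 5]{HYY} and \cite[Theorem D]{CYZ}.

\begin{maincor}\label{main.deviation}
Let $Y$ be $M$ or a transverse disk, and let $\cK$ be a weak$^*$ closed set of probabilities on $M$. Then
$$
\limsup_{n\to\infty}\frac1n\log\vol_Y\{x\in Y:\mu_{x,n}\in\cK\}\le-\inf_{\mu\in\cK\cap\Minv}\Delta(\mu).
$$
The left side is negative if $\cK\cap\G^u(f)=\emptyset$.
\end{maincor}

Several of the ideas have earlier sources. Theorem~\ref{main.test} is a version, for the volume, of the principle that pressure determines entropy \cite[Theorem 9.12]{W}. Hu, Wu and Zhu \cite[Theorem D]{HWZ} established that principle for the pressure along unstable leaves. These results rest on the variational principle and on upper semi-continuity, whereas here the potential is constructed directly. Lemma~\ref{l.weight} is modeled on Shannon's code and Kraft's inequality \cite[Chapter 5]{CT}. Covering orbits according to their statistics goes back to Bowen \cite{B}; see Tian and Wu \cite{TW} for the unstable version. Passing to compact subsets of the atoms of a partition is a device from \cite{M}. Lemma~\ref{l.pieces} is the classical graph transform estimate, and the deduction of Corollary~\ref{main.deviation} is the usual one for large deviation upper bounds, as in \cite{K}.

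Section~\ref{s.preliminary} collects the background on unstable plaques, disks and partial entropy. Theorems~\ref{main.test} and~\ref{main.criterion} are proved in Section~\ref{s.proof}, and Corollary~\ref{main.deviation} in Section~\ref{s.deviation}.

\section{Preliminary}\label{s.preliminary}

\subsection{Charts and unstable plaques}
Let $a(x)=\|(Tf|_{E^u_x})^{-1}\|^{-1}$ and $b(x)=\|Tf|_{E^{cs}_x}\|$. By \cite{Go}, there is a smooth Riemannian metric for which $a>\max\{1,b\}$ everywhere. We use this metric throughout. The change is harmless, since it multiplies volumes by bounded densities and alters $\log|\det(Tf|_{E^u})|$ by a continuous coboundary. Write
$$
J_n=\big|\det(Tf^n|_{E^u})\big|\ge1,\qquad d_n(x,y)=\max_{0\le i\le n}d(f^i(x),f^i(y)).
$$

For $v=v^{cs}+v^u\in T_xM$ put $|v|=\max\{\|v^{cs}\|,\|v^u\|\}$, and let $\cC_x$ be the cone $\{\|v^{cs}\|\le\|v^u\|\}$. This cone field is forward invariant under $Tf$. Fix $\eta>0$ and $\theta<1$ such that $a-\eta>1$ and $b+\eta\le\theta(a-\eta)$ on $M$. Let $F_x=\exp_{f(x)}^{-1}\circ f\circ\exp_x$. Fix $\rho>0$ so small that, for every $x$, the map $F_x-T_xf$ is $\eta$-Lipschitz for $|\cdot|$ on $\{|v|\le\rho\}$.

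Take $v,v'$ in this ball, and put $w=v-v'$ and $\bar w=F_x(v)-F_x(v')$. Then $\|\bar w^u\|\ge a(x)\|w^u\|-\eta|w|$ and $\|\bar w^{cs}\|\le(b(x)+\eta)|w|$. Therefore
\begin{align}
w\in\cC_x\ &\Longrightarrow\ \bar w\in\cC_{f(x)}\ \text{ and }\ |\bar w|\ge(a(x)-\eta)|w|,\label{eq.in}\\
\bar w\notin\cC_{f(x)}\ &\Longrightarrow\ w\notin\cC_x\ \text{ and }\ |\bar w|\le(b(x)+\eta)|w|.\label{eq.out}
\end{align}

We use the unstable manifold theorem \cite[Section 5]{HPS} in the following form. If $\rho$ is small enough, there are compact disks $W(x)\subset\cF^u(x)$, called \emph{plaques}, such that:
\begin{itemize}
\item $\exp_x^{-1}W(x)$ is the graph of a $1$-Lipschitz $C^1$ map from the closed $\rho$-ball of $E^u_x$ to $E^{cs}_x$, vanishing at $0$;
\item $W(x)$ depends continuously on $x$, and $f^{-1}(W(f(x)))\subset W(x)$.
\end{itemize}
Finally, fix $\delta>0$ below the injectivity radius such that $d(x,y)\le\delta$ implies $|\exp_x^{-1}y|\le\rho$.

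\subsection{Admissible disks}
A compact embedded $C^1$ disk $D$ of dimension $l$ is \emph{admissible} if $\diam D\le\delta$ and
$$
\exp_x^{-1}y-\exp_x^{-1}y'\in\cC_x\quad\text{for all }x,y,y'\in D.
$$
Such a disk and its forward iterates are tangent to the cone field. As $x\to z$, the maps $\exp_x^{-1}\circ\exp_z$ tend to the identity in the $C^1$ topology near $0$ (in a local trivialization of $TM$), and $\cC_x$ tends to $\cC_z$. This gives two supplies of admissible disks.
\begin{itemize}
\item[(D1)] For each $z\in M$ and small $s>0$, the disks $\exp_z\{v+c: v\in E^u_z,\ \|v\|\le s\}$, with $c\in E^{cs}_z$ and $\|c\|\le s$, are admissible. They smoothly foliate a neighborhood of $z$.
\item[(D2)] A transverse disk has a forward iterate that is tangent to the interior of the cone field, by domination. This iterate is a finite union of admissible disks.
\end{itemize}

On a disk $I$ of dimension $l$ tangent to the cone field, let $m$ be the measure with density $|\det(\pi^u|_{T_xI})|$ with respect to $\vol_I$, where $\pi^u(v)=v^u$. The density lies between two positive constants that do not depend on $I$. Since $\pi^u$ commutes with $Tf$, the change of variables formula reads
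\begin{equation}\label{eq.change}
\int_{f^n(A)}g\,dm=\int_A(g\circ f^n)\,J_n\,dm
\end{equation}
for Borel sets $A\subset I$ and Borel functions $g\ge0$.

\begin{definition}
An \emph{$n$-piece} is a compact set $A\subset f^n(D)$, with $D$ admissible, such that $\diam f^{-i}(A)\le\delta$ for $0\le i\le n$. It carries the measure $m$ of $f^n(D)$.
\end{definition}

\begin{lemma}\label{l.pieces}
There is $C_0>0$ such that, for every $n\ge0$, every $n$-piece $A$ and every $x\in A$, we have $m(A)\le C_0$, and each point of $A$ is within distance $C_0\theta^n$ of $W(x)$.
\end{lemma}

\begin{proof}
For $0\le i\le n$ and $y\in A\cup W(x)$, put $x_i=f^{i-n}(x)$ and $\hat y_i=\exp_{x_i}^{-1}(f^{i-n}(y))$. Then $|\hat y_i|\le\rho$ and $\hat y_0\in\cC_{x_0}$, and $\hat y_{i+1}=F_{x_i}(\hat y_i)$ for $i<n$.

If $y,z\in A$, then $\hat y_0-\hat z_0\in\cC_{x_0}$ by admissibility, so $\hat y_n-\hat z_n\in\cC_x$ by \eqref{eq.in}. Thus $\exp_x^{-1}A$ is a $1$-Lipschitz graph over a subset of the $\rho$-ball of $E^u_x$. Its $l$-dimensional Hausdorff measure is uniformly bounded, and hence so is $m(A)$.

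Given $y\in A$, take $z\in W(x)$ with $\hat z_n^u=\hat y_n^u$. If $z\ne y$, then $\hat y_n-\hat z_n\notin\cC_x$. Applying \eqref{eq.out} to the difference, and then \eqref{eq.in} with $v'=0$ to each of $\hat y_0$ and $\hat z_0$, we get
$$
|\hat y_n-\hat z_n|\le\big(|\hat y_0|+|\hat z_0|\big)\prod_{i<n}(b(x_i)+\eta)
\le 2\rho\prod_{i<n}\frac{b(x_i)+\eta}{a(x_i)-\eta}\le2\rho\theta^n.\qedhere
$$
\end{proof}

\subsection{Partial entropy}\label{ss.entropy}
A partition $\xi$ is \emph{measurable} if it is the join of countably many finite measurable partitions. We write $\xi(x)$ for the atom of $x$, and $\mu^\xi_x$ for the conditional probability of $\mu$ on that atom. For measurable partitions $\zeta$ and $\xi$,
$$
H_\mu(\zeta\mid\xi)=-\int\log\mu_x^\xi(\zeta(x))\,d\mu(x).
$$

Let $\mu\in\Minv$. A measurable partition $\xi$ is \emph{subordinate} to $\cF^u$ if, for $\mu$-almost every $x$:
\begin{itemize}
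\item[(1)] $\xi(x)$ is a subset of $\cF^u(x)$ of uniformly bounded diameter in the leaf;
\item[(2)] $\xi(x)$ contains a neighborhood of $x$ in the leaf;
\item[(3)] $f^{-1}(\xi(f(x)))\subset\xi(x)$.
\end{itemize}
Such partitions exist, and the number
$$
h_\mu(f,\cF^u)=H_\mu(\xi\mid f\xi)
$$
is the same for all of them; see \cite{LS}, \cite[Lemma 3.1.2]{LY} and \cite{Y}. This is the definition used in \cite{HYY}. The partial entropy is at most $h_\mu(f)$, hence finite.

Replacing $\xi$ by $f^{-k}\xi$ for a large $k$, we may assume that the atoms have diameter less than $\delta/2$. By (3), invariance and the chain rule \cite[Section 5]{R},
\begin{equation}\label{eq.chain}
H_\mu(f^{-N}\xi\mid\xi)=\sum_{i=0}^{N-1}H_\mu(f^{-i-1}\xi\mid f^{-i}\xi)=N\,h_\mu(f,\cF^u).
\end{equation}

\section{Proof of Theorem~\ref{main.criterion}}\label{s.proof}

The plan is as follows. The conditional probabilities in \eqref{eq.chain} add up to at most one on each atom of $\xi$, and the mean of their logarithm is $-Nh_\mu(f,\cF^u)$. Lemma~\ref{l.weight} turns them into a continuous weight $q$ with essentially the same two properties. Thanks to continuity, the first property holds near the unstable leaves as well as on them, so it applies to iterated disks. An induction then shows that $\frac1N\log(qJ_N)$ is a test function.

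Call a set $E\subset M$ \emph{$N$-separated} if $d_N(x,y)\ge\delta/2$ for all distinct $x,y\in E$. Since $f$ is Lipschitz and $M$ is a compact manifold, there is $L>1$ such that
\begin{equation}\label{eq.count}
\#E\le L^N\quad\text{for all $N\ge1$ and all $N$-separated sets $E$.}
\end{equation}

\begin{lemma}\label{l.weight}
Given $\mu\in\Minv$ and $\vep>0$, there are $N\ge1$, $\tau>0$ and a continuous function $q:M\to(0,\infty)$ such that:
\begin{itemize}
\item[(a)] $\int\log q\,d\mu\ge-N\big(h_\mu(f,\cF^u)+\vep\big)$;
\item[(b)] $\sum_{x\in E}q(x)\le1$ for every $N$-separated set $E$ contained in the $\tau$-neighborhood of a plaque.
\end{itemize}
\end{lemma}

We prove the lemma in Section~\ref{ss.weight}, and first show how it is used.

\begin{proof}[Proof of Theorem~\ref{main.test}]
Apply Lemma~\ref{l.weight} with $0<\vep<\Delta(\mu)-t$, and put
$$
\varphi=\frac1N\log(qJ_N),\qquad Q_k=\prod_{i=0}^{k-1}(qJ_N)\circ f^{iN}.
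$$
By (a), $\int\varphi\,d\mu\ge\Delta(\mu)-\vep>t$. It remains to check \eqref{eq.test}. Fix $n_0$ with $C_0\theta^{n_0}<\tau$. We claim that for every $k\ge0$,
\begin{equation}\label{eq.main}
\int_AQ_k\,dm\le C_0\quad\text{for all $n\ge n_0$ and all $n$-pieces $A$.}
\end{equation}

For $k=0$ we have $Q_0=1$, and this is Lemma~\ref{l.pieces}. Assume \eqref{eq.main} for some $k$, and let $A$ be an $n$-piece with $n\ge n_0$. Put $R_1=A$. As long as the compact set $R_j$ is non-empty, choose a point $x_j\in R_j$ at which $q|_{R_j}$ is maximal, and set
$$
A_j=\{y\in R_j:d_N(x_j,y)\le\delta/2\},\qquad R_{j+1}=\{y\in R_j:d_N(x_j,y)\ge\delta/2\}.
$$
The points $x_j$ form an $N$-separated set. So the process stops, and the sets $A_j$ cover $A$. By Lemma~\ref{l.pieces} and (b), $\sum_jq(x_j)\le1$. Moreover, $q\le q(x_j)$ on $A_j$, and $f^N(A_j)$ is an $(n+N)$-piece. Since $Q_{k+1}=qJ_N\cdot(Q_k\circ f^N)$, formula \eqref{eq.change} and the induction hypothesis give
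$$
\int_AQ_{k+1}\,dm\le\sum_jq(x_j)\int_{f^N(A_j)}Q_k\,dm\le C_0.
$$
This proves \eqref{eq.main}.

Cover $M$ by finitely many compact sets, say $B$ of them, of $d_{n_0+N}$-diameter at most $\delta$. If $D$ is admissible and $n_0\le n<n_0+N$, then $f^n(D)$ is a union of at most $B$ $n$-pieces. As $J_n\ge1$, it follows from \eqref{eq.change} and \eqref{eq.main} that $\int_DQ_k\circ f^n\,dm\le BC_0$. By the inequality of arithmetic and geometric means,
$$
\int_De^{S_{kN}\varphi\circ f^{n_0}}\,dm=\int_D\ \prod_{n=n_0}^{n_0+N-1}(Q_k\circ f^n)^{1/N}\,dm\le BC_0.
$$
For any $n\ge1$ and $k=\lfloor n/N\rfloor$, the functions $S_n\varphi$ and $S_{kN}\varphi\circ f^{n_0}$ differ by at most $(2n_0+N)\max|\varphi|$. Hence $\int_De^{S_n\varphi}\,d\vol_D$ is bounded, uniformly in $n$ and in the admissible disk $D$.

Finitely many of the neighborhoods in (D1) cover $M$, so Fubini's theorem gives \eqref{eq.test} for $Y=M$. For a transverse disk, \eqref{eq.test} follows from (D2), because a fixed number of iterates changes the integrals only by a bounded factor.
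\end{proof}

\subsection{Proof of Lemma~\ref{l.weight}}\label{ss.weight}
Let $\xi$ be a subordinate partition with atoms of diameter less than $\delta/2$, and write $h=h_\mu(f,\cF^u)$. Choose an invariant Borel set $X$ of full $\mu$-measure on which (1)--(3) and the diameter bound hold at every point, $\mu^\xi_x$ depends only on $\xi(x)$, and the relation $\xi(x)=\xi(y)$ is Borel.

\smallskip\noindent\emph{Step 1: choice of $N$.}
For $r>0$, let $X_r$ be the set of $x\in X$ with the following property: if $y\in X$ lies in a common plaque with $x$ and $d(x,y)<r$, then $y\in\xi(x)$. The set $X\setminus X_r$ is a projection of a Borel subset of $M^3$, so it is analytic and hence $\mu$-measurable. The plaques through $x$ all lie in one compact ball of the leaf $\cF^u(x)$, and on this ball the leaf topology agrees with that of $M$. So by (2), $X_r$ increases to $X$ as $r\to0$. Fix $r$ such that
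$$
\mu(M\setminus X_r)\log L<\vep/2.
$$

Let $\kappa$ be the largest cardinality of a subset of $M$ whose points are at mutual distance at least $r$. For every plaque $W$, the set $W\cap X_r$ meets at most $\kappa$ atoms of $\xi$. Now fix $N$ so large that $\log(\kappa+2)\le N\vep/2$.

\smallskip\noindent\emph{Step 2: an upper semi-continuous weight.}
For $x\in X$ let
$$
p(x)=\mu_x^\xi\big((f^{-N}\xi)(x)\big)\in[0,1].
$$
By \eqref{eq.chain}, $\int\log p\,d\mu=-Nh$. By (3) and the diameter bound, two points of $X$ in the same atom of $f^{-N}\xi$ are at $d_N$-distance less than $\delta/2$. So the points of an $N$-separated subset of $X$ lie in distinct atoms of $f^{-N}\xi$. Consequently, the sum of $p$ over those of them that lie in a given atom of $\xi$ is at most $1$.

By Lusin's theorem, there is a compact set $K\subset X_r$ such that $p|_K$ is continuous and $\mu(M\setminus K)\log L<\vep/2$. The function
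$$
\psi=p\,\mathbf 1_K+L^{-N}
$$
is bounded, positive and upper semi-continuous on $M$. By the previous paragraph, Step~1 and \eqref{eq.count},
\begin{equation}\label{eq.kraft}
\sum_{x\in E}\psi(x)\le\kappa+1\quad\text{for every $N$-separated subset $E$ of a plaque.}
\end{equation}
Also, since $\log p\le0$,
\begin{equation}\label{eq.mean}
\int\log\psi\,d\mu\ge\int_K\log p\,d\mu-\mu(M\setminus K)\,N\log L\ge-Nh-N\vep/2.
\end{equation}

\smallskip\noindent\emph{Step 3: a continuous weight.}
The continuous functions $\psi_j(x)=\sup_y\big(\psi(y)-j\,d(x,y)\big)$ decrease pointwise to $\psi$ as $j\to\infty$. We claim that for some $j$, we have $\sum_{x\in E}\psi_j(x)\le\kappa+2$ for every $N$-separated set $E$ in the $1/j$-neighborhood of a plaque.

Suppose not. For each $j$, take a counterexample $E_j$ in the $1/j$-neighborhood of a plaque $W(z_j)$. By \eqref{eq.count} and compactness, we may pass to a subsequence along which $\#E_j$ is constant, the points of $E_j$ converge after being numbered, and $z_j$ converges to some $z$. The limit points are distinct and form an $N$-separated set $E\subset W(z)$. For each fixed $k$, we have $\psi_k\ge\psi_j$ when $j\ge k$, so
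$$
\sum_{x\in E}\psi_k(x)=\lim_j\sum_{x\in E_j}\psi_k(x)\ge\kappa+2.
$$
Letting $k\to\infty$ contradicts \eqref{eq.kraft}, and the claim is proved.

For such a $j$, take $q=\psi_j/(\kappa+2)$ and $\tau=1/j$. Then (b) holds. Property (a) follows from $\psi_j\ge\psi$, \eqref{eq.mean} and the choice of $N$.\qed

\subsection{Proof of Theorem~\ref{main.criterion}}
Since $C^0(M)$ is separable, the set of test functions has a countable subset $\{\varphi_j\}$ that is dense in it for the uniform norm. Define
$$
\Gamma=\Big\{x\in M:\ \limsup_{n\to\infty}\tfrac1nS_n\varphi_j(x)\le0\ \text{ for all }j\Big\}.
$$
Let $Y$ be $M$ or a transverse disk. By \eqref{eq.test}, the series $\sum_nn^{-2}e^{S_n\varphi_j}$ is integrable on $Y$, so it converges almost everywhere. Wherever it converges, $S_n\varphi_j\le2\log n$ for all large $n$. Thus $\Gamma$ has full measure in $Y$.

Let $x\in\Gamma$ and let $\mu$ be an accumulation point of $(\mu_{x,n})_n$. Then $\mu$ is invariant and $\int\varphi_j\,d\mu\le0$ for all $j$. By density, $\int\varphi\,d\mu\le0$ for every test function $\varphi$. Theorem~\ref{main.test} with $t=0$ now rules out $\Delta(\mu)>0$. Hence $\mu\in\G^u(f)$.\qed

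\section{Exponential convergence}\label{s.deviation}

\begin{proof}[Proof of Corollary~\ref{main.deviation}]
For each $\mu\in\cK\cap\Minv$, choose a number $t_\mu<\Delta(\mu)$, and let $\varphi_\mu$ be a test function given by Theorem~\ref{main.test}. The open sets $U_\mu=\{\nu:\int\varphi_\mu\,d\nu>t_\mu\}$ cover the compact set $\cK\cap\Minv$. Take a finite subcover $U_{\mu_1},\dots,U_{\mu_s}$.

The set $\cK\setminus\bigcup_iU_{\mu_i}$ is compact and contains no invariant measure. Any limit of measures $\mu_{x_k,n_k}$ with $n_k\to\infty$ is invariant, so for large $n$ this set contains no $\mu_{x,n}$. For such $n$, Markov's inequality and \eqref{eq.test} give a constant $C$, independent of $n$, with
$$
\vol_Y\{x:\mu_{x,n}\in\cK\}\le\sum_{i=1}^s\vol_Y\{S_n\varphi_{\mu_i}>nt_{\mu_i}\}\le C\sum_{i=1}^se^{-nt_{\mu_i}}.
$$
For the first assertion, take all the $t_\mu$ equal to an arbitrary number below $\inf_{\cK\cap\Minv}\Delta$. For the second, take $t_\mu=\Delta(\mu)/2>0$.
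\end{proof}

\begin{thebibliography}{99}

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem{B} R. Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} 184 (1973), 125--136.

\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 737--761.

\bibitem{CT} T. Cover and J. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially hyperbolic attractors, \emph{Comm. Math. Phys.} 375 (2020); arXiv:1811.12472.

\bibitem{Go} N. Gourmelon, Adapted metrics for dominated splittings, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1839--1849.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

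\bibitem{HWZ} H. Hu, W. Wu and Y. Zhu, Unstable pressure and u-equilibrium states for partially hyperbolic diffeomorphisms, \emph{Ergodic Theory Dynam. Systems} 41 (2021); arXiv:1710.02816.

\bibitem{HYY} Y. Hua, F. Yang and J. Yang, New criterion of physical measures for partially hyperbolic diffeomorphisms, arXiv preprint, December 2018; published in \emph{Trans. Amer. Math. Soc.} 373 (2020). Numbering refers to the preprint.

\bibitem{K} Y. Kifer, Large deviations in dynamical systems and stochastic processes, \emph{Trans. Amer. Math. Soc.} 321 (1990), 505--524.

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 203--219.

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms. I, \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{M} M. Misiurewicz, A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space, \emph{Ast\'erisque} 40 (1976), 147--157.

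\bibitem{PS} Ya. Pesin and Ya. Sinai, Gibbs measures for partially hyperbolic attractors, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 417--438.

\bibitem{R} V. A. Rokhlin, Lectures on the entropy theory of measure-preserving transformations, \emph{Russian Math. Surveys} 22 (1967), no. 5, 1--52.

\bibitem{TW} X. Tian and W. Wu, Unstable entropies and dimension theory of partially hyperbolic systems, arXiv:1811.03797.

\bibitem{W} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem{WWZ} X. Wang, L. Wang and Y. Zhu, Formula of entropy along unstable foliations for $C^1$ diffeomorphisms with dominated splitting, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 2125--2140.

\bibitem{Y} J. Yang, Entropy along expanding foliations, \emph{Adv. Math.} 389 (2021), 107893.

\end{thebibliography}

\end{document}
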